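# Refracting Filippov systems: the loss of second-order sliding creates chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orbits of a refracting Filippov system can slide along a codimension-two tangency surface. We determine what happens when, as a parameter $\mu$ increases through zero, a hyperbolic cycle of this second-order sliding motion reaches the edge of the invisible-invisible region. For ordinary sliding the corresponding event is an adding-sliding bifurcation, which the cycle survives. We prove that for refracting systems it always creates chaos, in every dimension $n\ge3$ and however strongly the cycle attracts. For all small $\mu>0$ there is a topological horseshoe with at least $c\mu^{-7/6}$ symbols within a distance $C\mu^{7/6}$ of the cycle, so the entropy diverges as $\mu\to0^+$. In the limit, the amplitudes of successive loops obey a universal set-valued map. A universal constant separates cycles that are replaced by a small attractor from cycles that have infinite topological entropy in every neighbourhood at $\mu=0$. The results are applied to the onset of rattle in a preloaded impact oscillator.

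## 1. Introduction

Consider a system that switches between two smooth vector fields,

$$
\dot x=\begin{cases}f^L(x;\mu),&H(x;\mu)<0,\\ f^R(x;\mu),&H(x;\mu)>0.\end{cases}\tag{1.1}
$$

It is *refracting* if the two fields have the same component normal to the discontinuity surface $\Sigma=\{H=0\}$. Mechanical systems with compliant contacts are of this type, because at contact the force may jump but the velocity cannot.

Simpson [1] recently set out the basic theory of such systems in any dimension, as a step toward their bifurcation theory. Orbits can slide along the invisible-invisible part of a codimension-two tangency surface $\mathcal T$. Nearby orbits spiral around $\mathcal T$, shadow the sliding motion, and cannot join it in finite time. These results apply inside the invisible-invisible region.

This paper concerns the way such motion is lost. Suppose a sliding cycle meets the edge of the region as $\mu$ passes through zero. For ordinary sliding, the cycle acquires a short excursion, resumes sliding, and persists [3]. For second-order sliding, an orbit that has left $\mathcal T$ cannot resume sliding in this way. It spirals, and returns to the edge with a phase that depends very sensitively on its amplitude.

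A rough calculation gives the scales. The excursion lasts a time $\mu^{1/2}$ under a force of size $\mu$, so it ends with speed $\mu^{3/2}$. The spiralling motion nearly preserves the ratio of the cubed speed to the force, which is therefore $\mu^{7/2}$. Once the force is of order one the speed is $\mu^{7/6}$, and the orbit switches about $\mu^{-7/6}$ times per loop. We prove that these switching numbers can be prescribed independently on every loop, up to a bounded error. No condition on the dissipation is needed.

Several earlier ideas enter the argument. Jumps of an adiabatic invariant in systems with impacts were computed by Gorelyshev and Neishtadt [11]. Neishtadt and Treschev [12] introduced multivalued maps to describe repeated jumps in Hamiltonian systems. The local mechanism at $\mu=0$ resembles the one by which a point of zero curvature destroys the caustics of a convex billiard [13]. A kick followed by strong shear is a familiar source of chaos [14], and our fixed point argument is a version of the method of covering relations [15].

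Chaos has been proved for various impact and signum oscillators with one degree of freedom [6–10]. Local bifurcations of refracting systems are studied in [4], and rapidly switching cycles of relay systems in [5]. To our knowledge, the bifurcation treated here, its scaling laws and its criticality threshold have not been described before.

Section 2 fixes notation, and §3 states the bifurcation theorems. In §4 we study an impact problem that governs the passage past the edge, and in §5 we follow orbits over one loop. Section 6 derives the set-valued map and constructs the horseshoes, while §7 treats the attractor. We apply the results in §8 and list open problems in §9. Three calculations are deferred to appendices.

## 2. Preliminaries

The phase space has dimension $n\ge3$. We assume that $f^L$, $f^R$ and $H$ are $C^\infty$ in $(x,\mu)$, that $\nabla H\ne0$ on $\Sigma$, and that $\mathcal L_{f^L}H=\mathcal L_{f^R}H$ on $\Sigma$ for every $\mu$. Here $\mathcal L$ denotes the Lie derivative.

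Solutions are understood in the sense of Filippov, so on $\Sigma$ the velocity is a convex combination of $f^L$ and $f^R$. Solutions exist locally. On a compact time interval, a sequence of solutions that stays in a compact set, with converging $\mu$, has a subsequence that converges to a solution [2, §§7–8]. Hence a unique solution attracts all solutions whose initial points and parameters converge to its own.

Let $V$ be the locally Lipschitz function equal to $\mathcal L_{f^L}H$ for $H\le0$ and to $\mathcal L_{f^R}H$ for $H\ge0$. Write

$$
\mathcal T=\{H=V=0\},\qquad A^L=\mathcal L_{f^L}^2H,\qquad A^R=\mathcal L_{f^R}^2H,\qquad g=f^R-f^L .
$$

On $\mathcal T$ we have $\mathcal L_gH=0$ and $\mathcal L_g\mathcal L_{f^L}H=A^R-A^L$ [1, §3]. So where $A^L\neq A^R$, the set $\mathcal T$ is a codimension-two manifold, $g$ is not tangent to it, and the *second-order sliding vector field*

$$
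f^T=f^L+\frac{A^L}{A^L-A^R}\,g
$$

is tangent to it. The *invisible-invisible region* is the part of $\mathcal T$ where $A^R<0<A^L$. Orbits of $f^T$ with $A^R<0\le A^L$ are solutions of (1.1).

**Lemma 2.1.** *Let $x(t)$ be a solution in a region where $A^R<0$, and let $y=H(x)$. Then $\dot y=V$, with $\ddot y=A^L$ for $y<0$ and $\ddot y=A^R$ for $y>0$. At almost every time with $y=0$ we have $\ddot y=0$ and $A^L\ge0$. Solutions are locally unique in both time directions at points off $\mathcal T$, and at points of $\mathcal T$ where $A^L<0$.*

*Proof.* The first statements follow from the definitions. At almost every time with $y=0$, the solution lies in $\mathcal T$ and $\mathcal L_{f^L}H(x(t))$ has zero derivative. Thus $(1-s)A^L+sA^R=0$ for some $s\in[0,1]$, which forces $A^L\ge0$.

Off $\mathcal T$, solutions cross $\Sigma$ transversally and are unique. Near a point of $\mathcal T$ with $A^L<0$ we have $\ddot y<0$ almost everywhere. So $y<0$ on both sides of the point, and the solution is the orbit of $f^L$. ∎

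## 3. Sliding cycles at the edge of the invisible-invisible region

We make the following assumptions. They describe the generic way in which a sliding cycle reaches the edge, up to interchanging $L$ and $R$.

- **(A1)** At $\mu=0$, $f^T$ has a hyperbolic periodic orbit $\gamma_0$ of period $T$, on which $A^R<0\le A^L$.
- **(A2)** The function $A^L(\gamma_0(t))$ has exactly one zero per period, and its second derivative there is positive.
- **(A3)** The minimum of $A^L$ over the continuation $\gamma_\mu$ of $\gamma_0$ has non-zero derivative with respect to $\mu$.

Let $M$ be the linearised Poincaré map of $f^T$ at $\gamma_0$. It is an $(n-3)\times(n-3)$ matrix with no eigenvalue of modulus one. For $n=3$ all conditions on $M$ are vacuous.

Write $a(t)=A^L(\gamma_\mu(t))$ and $b(t)=-A^R(\gamma_\mu(t))$. By scaling time and $H$, shifting $t$, and reparametrising $\mu$, we may assume that $\gamma_\mu$ has period $T$ for all $\mu$, and that

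$$
a(t)=-\mu+t^2\big(1+O(|t|+|\mu|)\big)\quad\text{near }t=0.\tag{3.1}
$$

Thus $\gamma_\mu$ is a solution of (1.1) for $\mu\le0$, but not for $\mu>0$. Along $\gamma_\mu$ define

$$
\kappa=-\frac{b\,\mathcal L_gA^L+a\,\mathcal L_gA^R}{(a+b)^2},\qquad 
\lambda=\exp\int_0^T\kappa\,dt\,\Big|_{\mu=0}.\tag{3.2}
$$

We shall see that $\lambda$ is the factor by which spiralling multiplies areas transverse to $\mathcal T$ over one loop.

**Definition 3.1.** A *horseshoe with $m$ symbols* is a compact invariant set on which solutions are unique, and which has a global cross-section with the following properties. The return map is semi-conjugate onto the full shift on $m$ symbols, and every periodic sequence is the image of a periodic point with the same period.

If the return time is at most $T'$, then the flow on a horseshoe has topological entropy at least $(\ln m)/T'$.

**Theorem 3.1.** *Assume (A1)–(A3). There exist $c,C>0$ such that, for all sufficiently small $\mu>0$, (1.1) has a horseshoe with at least $c\mu^{-7/6}$ symbols within a distance $C\mu^{7/6}$ of $\gamma_\mu$. It contains at least $c\mu^{-7/6}$ single-loop periodic orbits, and its topological entropy is at least*

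$$
\frac{7}{6T}\ln\frac1\mu-C .
$$

The next result decides the criticality of the bifurcation.

**Theorem 3.2.** *There is a universal constant $\Theta>6$ such that the following hold under (A1)–(A3).*

1. *Suppose $\lambda<1/\Theta$ and all eigenvalues of $M$ have modulus less than one. Then $\gamma_0$ is asymptotically stable at $\mu=0$. There exist $C>0$ and a neighbourhood $\mathcal N$ of $\gamma_0$ such that, for all small $\mu>0$, every solution starting in $\mathcal N$ satisfies*
$$
C^{-1}\mu^{7/6}\le\limsup_{t\to\infty}\operatorname{dist}(x(t),\gamma_\mu)\le C\mu^{7/6}.
$$
2. *Suppose $1/\Theta<\lambda<\Theta$. Then at $\mu=0$ every neighbourhood of $\gamma_0$ contains horseshoes of arbitrarily large entropy, and $\gamma_0$ is not asymptotically stable. Moreover, Theorem 3.1 also holds for small $\mu<0$, with $|\mu|$ in place of $\mu$.*

In case 1 the cycle is replaced by an attractor of amplitude $\mu^{7/6}$, which contains the horseshoe of Theorem 3.1. Case 2 shows that the threshold $1/\Theta$ is sharp. In particular, contraction on average ($\lambda<1$) does not ensure asymptotic stability at the edge.

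## 4. A universal impact problem

Let $\ell>0$ be small, with $\mu\approx\sigma\ell^2$. Near $t=0$ we use the variables $\tau=t/\ell$ and $Y=-H/\ell^4$. On this scale $f^R$ acts as an instantaneous elastic reflection, and we are led to

$$
Y''=p(\tau)=\sigma-\tau^2,\qquad Y\ge0,\qquad\text{with elastic impacts at }Y=0.\tag{4.1}
$$

Following Schatzman [16], a *solution* of (4.1) is a locally Lipschitz function $Y\ge0$ with two properties:

- $Y''-p$ is a non-negative measure supported on $\{Y=0\}$;
- $\frac12Y'^2-\int pY'$ is constant almost everywhere.

Its *state* is $(Y,Y')$, with $(0,v)$ and $(0,-v)$ identified. The states form a topological plane. When $p(\tau)<0$, a homeomorphism from this plane to $\mathbb C$ is given by

$$
Z(\tau)=\frac{2(2E)^{3/2}}{3|p|}\exp\left(\pi\mathrm i\Big(1-\frac{Y'}{\sqrt{2E}}\Big)\right),\qquad E=\tfrac12Y'^2-pY .
$$

The modulus $|Z|$ is the action, that is, the area enclosed by the level curve of $E$.

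**Lemma 4.1.** *Each initial state determines a unique solution of (4.1) on $\mathbb R$. It depends continuously on the state and on $\sigma$, and so do the limits*

$$
I_\pm=\lim_{\tau\to\pm\infty}|Z(\tau)|,
$$

*which exist and are finite. For each $K$ there exists $S_0$ with the following property. If $|\sigma|\le K$, and either $I_+\le K$ or $|Z(S)|\le K$ for some $S\ge S_0$, then*

$$
|Z(\tau)|=I_+\big(1+O(\tau^{-2})\big)\quad\text{for all }\tau\ge S_0,\tag{4.2}
$$

*with a constant depending only on $K$. The same holds for $I_-$ with $\tau$ reversed.*

This is proved in Appendix A. We regard $I_\pm$ as functions on the plane of solutions, and record three consequences.

- **(I1)** The sets $\{I_\pm\le K\}$ are compact, and each of $I_\pm$ vanishes for exactly one solution.
- **(I2)** For $J>0$, the sets $\{I_\pm<J\}$ and $\{I_\pm>J\}$ are path-connected.
- **(I3)** Neither of $I_\pm$ is constant on a non-empty open set.

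Property (I1) is immediate from (4.2). For (I2), if $S$ is large then any two points of the set lie in a disc or annulus, in the coordinate $Z(\pm S)$, that is contained in the set. For (I3), the flow preserves area while $p<0$, since it consists of free flights and transversal reflections. But (4.2) would confine the image of the open set to regions whose areas tend to zero.

**Definition 4.1.** The *scattering relation* $\Gamma_\sigma$ is the set of pairs $(I_-,I_+)$ over all solutions of (4.1).

By (I1), $\Gamma_\sigma$ is closed. Time reversal shows that it is symmetric. The scaling $Y(\tau)\mapsto k^4Y(\tau/k)$ gives $\Gamma_{k^2\sigma}=k^7\Gamma_\sigma$.

**Lemma 4.2.** *A point $(J,J')$ is interior to $\Gamma_\sigma$ if and only if each of the four open quadrants with corner $(J,J')$ meets $\Gamma_\sigma$. This condition is open in $(J,J',\sigma)$.*

*Proof.* Necessity is clear, and openness follows from the continuity of $I_\pm$.

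Suppose all four quadrants meet $\Gamma_\sigma$. By (I2), each of the sets $\{I_+<J'\}$ and $\{I_+>J'\}$ contains a path from $\{I_-<J\}$ to $\{I_->J\}$. For large $S$ both paths meet the circle $|Z(-S)|=J$, so this circle contains a solution with $I_+=J'$. Letting $S\to\infty$ gives $(J,J')\in\Gamma_\sigma$. The same applies to all nearby points. ∎

**Lemma 4.3.**

1. *There is a constant $\Theta\in(6,\infty)$ such that $\Gamma_0=\{(J,J'):J\ge0,\ J/\Theta\le J'\le\Theta J\}$.*
2. *The relation $\Gamma_1$ does not contain $(0,0)$. For every $\lambda>0$ its interior contains a point $(J,J/\lambda)$.*

*Proof.* (1) For $\sigma=0$, $Y\equiv0$ is a solution, so all other solutions have $I_\pm>0$. On the connected set of non-zero solutions, $I_+/I_-$ is continuous and scale invariant. It takes all its values on the compact set $\{I_-=1\}$, so its range is a compact interval. By symmetry this interval is $[1/\Theta,\Theta]$. The bound $\Theta>6$ is proved in Appendix A.

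(2) For $\sigma=1$, the solution with $I_-=0$ vanishes for $\tau\le-1$ and equals $\frac1{12}(\tau+1)^3(3-\tau)$ on $[-1,3]$. Its state at $\tau=3$ is non-zero. By uniqueness the state remains non-zero, so $I_+>0$.

It follows that $J_*=\min\max(I_-,\lambda I_+)$ is positive, where the minimum is over all solutions. On the non-empty open set $\{I_-<J_*\}$ we have $\lambda I_+\ge J_*$. By (I3) the inequality is strict somewhere. Likewise, some solution has $\lambda I_+<J_*<I_-$.

Now take $J$ slightly larger than $J_*$. These two solutions occupy two of the quadrants at $(J,J/\lambda)$. A minimiser occupies the lower left quadrant, and by (I1) any sufficiently large solution occupies the upper right one. Lemma 4.2 completes the proof. ∎

Part 2 is the reason that Theorem 3.1 needs no assumption on $\lambda$.

## 5. Motion over one loop

### 5.1 Coordinates

Let $\mathrm{pr}$ be a smooth retraction of a neighbourhood of $\gamma_0$ onto $\mathcal T$, whose fibres are tangent to $g$ along $\mathcal T$. Then $(\mathrm{pr},H,V)$ are bi-Lipschitz coordinates, and every solution obeys

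$$
\tfrac{d}{dt}\mathrm{pr}(x)=f^T(\mathrm{pr}(x))+O(|H|+|V|).
$$

By Gronwall's inequality, for any nearby orbit $\xi$ of $f^T$ and over bounded times,

$$
|x(t)-\xi(t)|=O\big(|\mathrm{pr}(x(t_0))-\xi(t_0)|+\sup(|H|+|V|)\big).\tag{5.1}
$$

Choose a phase $\psi\in\mathbb R/T\mathbb Z$ on $\mathcal T$ near $\gamma_\mu$, with $\psi(\gamma_\mu(t))=t$. Near $\gamma_\mu(0)$ we require it to be part of flow-box coordinates $(\psi,z)$, with $z\in\mathbb R^{n-3}$, $f^T=\partial_\psi$ and $\gamma_\mu=\{z=0\}$. We extend $\psi$ and $z$ off $\mathcal T$ using $\mathrm{pr}$. One loop of $f^T$ acts by $z\mapsto Mz+O(|z|^2+|\mu||z|)$.

Where $a(\psi)>0$ we introduce an action and an angle. Write $H^\pm=\max(\pm H,0)$ and evaluate $a$ and $b$ at $\psi$. Let

$$
\beta=\frac2a+\frac2b,\qquad \rho=\sqrt{V^2+2aH^-+2bH^+},\qquad I=\frac{\beta\rho^3}{3},
$$

$$
\theta=\frac{b}{a+b}\,\frac{\rho+V}{2\rho}\quad(H\le0),\qquad 
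\theta=1-\frac{a}{a+b}\,\frac{\rho+V}{2\rho}\quad(H\ge0).
$$

Off $\mathcal T$ the angle $\theta$ is continuous modulo $1$, and it increases by $1$ with each revolution. Put $\zeta=\ell^{-7}I\mathrm e^{2\pi\mathrm i\theta}$. For a large constant $S$, the pair $(\zeta,z)$ gives continuous coordinates on the section

$$
\Pi=\{\psi=-S\ell\}.
$$

**Definition 5.1.** Let $\nu$ be the value of $|V|$ at the first intersection of a solution with $\Sigma$ at or after the phase $T/2$. The *amplitude* of this loop of the solution is

$$
J=\frac{c_*\nu^3}{\ell^7},\qquad c_*=\frac{\beta(T/2)}3\exp\int_{T/2}^T\kappa\,dt\,\Big|_{\mu=0}.
$$

### 5.2 Spiralling and passage

The first lemma extends the asymptotics of [1, Thm. 4.1] to within a time $S\ell$ of the edge. It is proved in Appendix B.

**Lemma 5.1.** *Fix $K$. Let $S$ be sufficiently large, $\ell$ sufficiently small, $|\mu|\le K\ell^2$, and $[t_1,t_2]\subset[S\ell,T-S\ell]$. Suppose $|x(t)-\gamma_\mu(t)|\le\ell^2$ on $[t_1,t_2]$, and $I\le K\ell^7$ at some time in this interval. Then $|H|+|V|=O(\ell^{7/3})$ on the interval. Either the solution lies in $\mathcal T$ throughout, or it avoids $\mathcal T$ and*

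$$
I(t)=I(t_2)\exp\Big(-\int_t^{t_2}\kappa\Big)\big(1+O(S^{-2})\big),\tag{5.2}
$$

$$
\theta(t_2)-\theta(t_1)=\big(1+O(S^{-2})\big)\int_{t_1}^{t_2}(3I)^{-1/3}\beta^{-2/3}\,dt+O(1).\tag{5.3}
$$

*The constants depend only on $K$ and the system.*

The second lemma covers the remaining times. It is proved in Appendix C.

**Lemma 5.2.** *Fix $\sigma$ and $S>0$ with $S^2>\sigma$. Let $\ell\to0$ and $\mu/\ell^2\to\sigma$. Consider solutions starting on $\Pi$ with $\zeta\to\zeta_0$ and $z/\ell^2\to0$, and let $Y$ be the solution of (4.1) with $Z(-S)=\zeta_0$. Then the solutions reach $\psi=S\ell$, with $|H|+|V|=O(\ell^3)$ on the way, and their values $\zeta^+$ of $\zeta$ there converge to $Z(S)$. If $Y$ has $I_\pm>0$, then for small $\ell$ they meet $\mathcal T$ during the passage only where $A^L<0$.*

Since the lemma applies to every sequence, the convergence is uniform for bounded $\zeta$. To combine the two lemmas, let

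$$
\omega=3^{-1/3}\int_0^T\beta(t)^{-2/3}\exp\Big(\tfrac13\int_t^T\kappa\Big)dt\,\Big|_{\mu=0}>0 .
$$

**Proposition 5.3.** *Fix $\sigma$ and $K$. For every sufficiently large $S$ there exists $\delta>0$ such that the following holds whenever $\ell\le\delta$ and $|\mu-\sigma\ell^2|\le\delta\ell^2$.*

*Let a solution start on $\Pi$ at time $-S\ell$, with $|\zeta|\le K$ and $|z|\le\delta\ell^2$. Let $I_\pm$ belong to the solution of (4.1) with $Z(-S)=\zeta$. Then the solution returns to $\Pi$ at a point $(\zeta',z')$ with*

$$
|\zeta'|=\lambda I_++O(S^{-2}),\qquad z'=Mz+O(\ell^{7/3}),\tag{5.4}
$$

*and until then*

$$
|x(t)-\gamma_\mu(t)|=O(|z|+\ell^{7/3}).\tag{5.5}
$$

*These estimates remain true if the solution is followed on to $\psi=-S\ell'$, where $\ell/2\le\ell'\le\ell$. The amplitude of the loop is $|\zeta'|+O(S^{-2})$.*

*If $I_\pm\ge1/K$, the solution is locally unique in both time directions throughout the loop. In this case the increase of $\theta$ from $\psi=S\ell$ to the return is*

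$$
\Delta\theta=\omega\,\ell^{-7/3}|\zeta'|^{-1/3}\big(1+O(S^{-2})\big).\tag{5.6}
$$

*The constants depend only on $\sigma$, $K$ and the system.*

*Proof.* By (4.2) and (I1), $I_+$ is bounded independently of $S$. By (4.2) and Lemma 5.2, if $\delta$ is small then $|\zeta^+|=I_++O(S^{-2})$.

From $\psi=S\ell$ onward, we apply Lemma 5.1 with $S/3$ in place of $S$, for as long as $|x-\gamma_\mu|\le\ell^2$. The lemma and (5.1) give (5.5). For small $\delta$ the right-hand side of (5.5) is less than $\ell^2/2$, so the lemma applies until the loop is complete.

Equation (5.2) now gives the formulas for $|\zeta'|$ and the amplitude. Substituting it into (5.3) gives (5.6). The formula for $z'$ follows from (5.1), with $\xi$ the orbit of $f^T$ through the projected initial point. Uniqueness follows from Lemmas 2.1, 5.1 and 5.2. ∎

When $I_\pm\ge1/K$, uniqueness implies that $\zeta^+$, $\zeta'$, $z'$ and $\Delta\theta$ are continuous functions of $(\zeta,z)$.

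## 6. A set-valued map for the amplitudes

The next theorem is our normal form. As $\ell\to0$, the amplitudes $J_k$ of successive loops obey the rule

$$
(J_k,\ J_{k+1}/\lambda)\in\Gamma_\sigma .
$$

Away from the boundary of $\Gamma_\sigma$ they obey no other rule. The vector fields enter only through $\lambda$.

**Theorem 6.1.** *Assume (A1)–(A3). Fix $\sigma\in\mathbb R$ and $\eta>0$, and let $\mu=\sigma\ell^2$.*

1. *Fix $K$. For all small $\ell$, if a solution remains within $K\ell^{7/3}$ of $\gamma_\mu$, then every pair $(J_k,J_{k+1}/\lambda)$ is within $\eta$ of $\Gamma_\sigma$.*
2. *Fix a compact subset $\mathcal K$ of the interior of $\Gamma_\sigma$. For all small $\ell$, and every sequence $(\hat J_k)_{k\in\mathbb Z}$ with $(\hat J_k,\hat J_{k+1}/\lambda)\in\mathcal K$ for all $k$, some solution within $O(\ell^{7/3})$ of $\gamma_\mu$ has $|J_k-\hat J_k|<\eta$ for all $k$. If the sequence is periodic, the solution can be chosen periodic.*
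3. *Suppose $(J,J/\lambda)$ is interior to $\Gamma_\sigma$ for some $J$. Then there exists $c>0$ such that, for all small $\ell$, there is a horseshoe within $O(\ell^{7/3})$ of $\gamma_\mu$ with at least $c\ell^{-7/3}$ symbols and return time $T+O(\ell^{7/3})$.*

*Proof.* For part 1, (5.1) shows that over two consecutive loops $|x(t)-\gamma_\mu(t)|=O(\ell^{7/3})$, after a shift of time. Also $J_k=O(1)$. So Lemma 5.1 applies, and at the next visit to $\Pi$ we have $|\zeta|=J_k+O(S^{-2})$ and $z=O(\ell^{7/3})$. Equation (4.2) and Proposition 5.3 then give

$$
(J_k,J_{k+1}/\lambda)=(I_-,I_+)+O(S^{-2}).
$$

Taking $S$ large proves part 1. We prove parts 2 and 3 in four steps. The constants are chosen in the order $\varepsilon$, $K$, $S$, $\ell$.

**Step 1: reduction to finitely many pairs.** Let $J^0$ be the value of $I_-$ for the solution with $I_+=0$. Round each $\hat J_k$, by less than $\eta/2$, into a fixed finite set that does not contain $J^0$. If the rounding is fine enough, the pairs remain interior to $\Gamma_\sigma$. Only finitely many pairs $(J,J')=(\hat J_k,\hat J_{k+1})$ can now occur.

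Choose $\varepsilon<\eta/10$ so that each such pair has two properties:

- $J$, $J'$ and $|J-J^0|$ all exceed $5\varepsilon$;
- all four sign combinations of $I_--J$ and $\lambda I_+-J'$ are attained with both moduli greater than $5\varepsilon$.

By (I1) there exists $K$ such that $1/K\le I_\pm\le K$ on each of the sets $\{|I_--J|\le4\varepsilon\}$.

**Step 2: a square for each pair.** By (I2) there are paths

$$
\alpha_0\subset\{\lambda I_+<J'-5\varepsilon\},\qquad \alpha_1\subset\{\lambda I_+>J'+5\varepsilon\},
$$

each running from $\{I_-<J-5\varepsilon\}$ to $\{I_->J+5\varepsilon\}$. Use $\zeta=Z(-S)$ as the coordinate. For large $S$, each path has a subpath that lies in the annulus $\big||\zeta|-J\big|\le3\varepsilon$ and joins its inner boundary to its outer boundary.

Write $\zeta=j\mathrm e^{2\pi\mathrm i\theta}$, and lift the subpaths to curves $\tilde\alpha_0,\tilde\alpha_1:[0,1]\to\mathbb R^2$ in the $(j,\theta)$-plane. Define

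$$
(j,\theta)=(1-w)\tilde\alpha_0(u)+w\tilde\alpha_1(u),\qquad (u,w)\in[0,1]^2 .
$$

This map need not be injective. It has $j=J-3\varepsilon$ at $u=0$ and $j=J+3\varepsilon$ at $u=1$. For large $S$ it has $|I_--J|\le4\varepsilon$ throughout, so Proposition 5.3 applies in full. We let $z$ range over the cube $\mathcal B=[-\ell^{13/6},\ell^{13/6}]^{n-3}$.

On the square $Z(S)\ne0$, so $Z(S)$ has a continuous angle there. By Lemma 5.2, for small $\ell$ the value $\zeta^+$ has a continuous angle $\theta^+$ on $[0,1]^2\times\mathcal B$, uniformly close to that of $Z(S)$. Hence $|\theta|,|\theta^+|\le C_1$ on all the squares, with $C_1$ independent of $\ell$. The function $\theta'=\theta^++\Delta\theta$ is a continuous angle for $\zeta'$.

**Step 3: a fixed point problem.** Let $N(J)=\omega\ell^{-7/3}J^{-1/3}$, and choose any integers

$$
N_k\in\big[N(\hat J_{k+1}+\varepsilon),\,N(\hat J_{k+1}-\varepsilon)\big].\tag{6.1}
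$$

The unknowns are $(u_k,w_k,z_k)\in[0,1]^2\times\mathcal B$, for $k\in\mathbb Z$, where we use the square of the pair $(\hat J_k,\hat J_{k+1})$. A subscript $k$ refers to the corresponding point of $\Pi$, and a prime to its image. By (5.6), for large $S$ and then small $\ell$,

$$
\begin{aligned}
|\zeta_k'|\le\hat J_{k+1}-2\varepsilon&\ \Longrightarrow\ \Delta\theta_k>N_k+2C_1,\\
|\zeta_k'|\ge\hat J_{k+1}+2\varepsilon&\ \Longrightarrow\ \Delta\theta_k<N_k-2C_1 .
\end{aligned}\tag{6.2}
$$

Let $\chi_k$ be the nearest-point map onto $[\hat J_k-2\varepsilon,\hat J_k+2\varepsilon]$, and put

$$
F_k=j_k-\chi_k(|\zeta_{k-1}'|),\qquad G_k=N_k+\theta_{k+1}-\theta_k' .
$$

Then $F_k<0$ at $u_k=0$ and $F_k>0$ at $u_k=1$. By (5.4) and (6.2), $G_k<0$ at $w_k=0$ and $G_k>0$ at $w_k=1$.

Since $M$ is hyperbolic, the operator $\mathcal M:(z_k)\mapsto(z_{k+1}-Mz_k)$ is invertible on bounded sequences. Its inverse is convolution with an exponentially decaying kernel. Let $\chi$ be the nearest-point map onto $[0,1]$, and consider

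$$
u_k\mapsto\chi(u_k-F_k),\qquad w_k\mapsto\chi(w_k-G_k),\qquad (z_k)\mapsto\mathcal M^{-1}(z_k'-Mz_k).
$$

By (5.4) the last component is $O(\ell^{7/3})$, so its entries lie in $\mathcal B$. We therefore have a self-map of a compact convex product set, and it is continuous in the product topology. By the Schauder–Tychonoff theorem it has a fixed point.

At a fixed point the sign conditions exclude $u_k,w_k\in\{0,1\}$. So $F_k=G_k=0$ and $z_{k+1}=z_k'$. From $G_k=0$ we obtain

$$
|\Delta\theta_k-N_k|\le2C_1.\tag{6.3}
$$

Then (6.2) gives $\big||\zeta_k'|-\hat J_{k+1}\big|<2\varepsilon$. Hence $F_{k+1}=0$ reads $j_{k+1}=|\zeta_k'|$, and $G_k=0$ says that the angles agree modulo $1$. Thus $\zeta_{k+1}=\zeta_k'$, and the points lie on a single solution.

By Proposition 5.3 this solution has the required amplitudes. It stays within $O(\ell^{7/3})$ of $\gamma_\mu$ because $z_k=O(\ell^{7/3})$. If $\hat J_k$ and $N_k$ are periodic, we apply the same argument on the set of sequences with that period. This proves part 2.

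**Step 4: the horseshoe.** Take $\hat J_k=J$ for all $k$, moving $J$ slightly if $J=J^0$. The interval (6.1) contains at least $c\ell^{-7/3}$ integers whose mutual distances exceed $4C_1$. Use these as the symbols.

Let $X\subset\Pi$ consist of the points with index $k=0$, over all symbol sequences $(N_k)$ and all corresponding fixed points. It is the continuous image of a closed subset of a compact product, so it is compact. It is invariant because the construction commutes with shifts of $k$.

By (6.3), the continuous function $\Delta\theta$ determines the symbol of each point of $X$. So the itinerary map is a continuous semi-conjugacy to the shift. Step 3 shows that it is onto, and that periodic sequences have periodic preimages. The return time follows from (5.5). ∎

*Proof of Theorem 3.1.* Take $\sigma=1$ and $\ell=\sqrt\mu$. Apply Theorem 6.1(3) at the point given by Lemma 4.3(2). The constant symbol sequences give the single-loop periodic orbits. The entropy is at least $\ln(c\mu^{-7/6})/(T+O(\mu^{7/6}))$, which gives the stated bound. ∎

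*Proof of Theorem 3.2(2).* By Lemma 4.3(1), $(1,1/\lambda)$ is interior to $\Gamma_0$. For $\sigma=0$ we have $\mu=0$ for every $\ell$. So Theorem 6.1(3) gives horseshoes that shrink to $\gamma_0$ and whose entropies tend to infinity. They contain periodic orbits other than $\gamma_0$, so $\gamma_0$ is not asymptotically stable.

By Lemma 4.2, $(1,1/\lambda)$ is also interior to $\Gamma_\sigma$ for some $\sigma<0$. For $\mu<0$ we apply Theorem 6.1(3) with this $\sigma$ and $\ell=\sqrt{\mu/\sigma}$. ∎

## 7. The attractor

Here we treat strongly contracting cycles. The idea is to reduce the scale $\ell$ by a fixed factor on each loop, until it is comparable to $\sqrt\mu$.

*Proof of Theorem 3.2(1).* Choose a norm for $z$, and $q\in(\frac12,1)$, such that $\|M\|<q^2$ and $\lambda\Theta<q^7$. Apply Proposition 5.3 with $\sigma=0$, $K=1$ and $S$ large, and let

$$
Q(\ell)=\{\psi=-S\ell,\ I\le\ell^7,\ |z|\le\delta\ell^2\}.
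$$

For points of $Q(\ell)$, (4.2) and Lemma 4.3(1) give $I_+\le\Theta+O(S^{-2})$. So by (5.4) there exists $\ell_0>0$ with the following property:

> If $\ell\le\ell_0$ and $|\mu|\le\delta\ell^2$, then every solution from $Q(\ell)$ reaches $Q(\ell')$ one loop later, for every $\ell'\in[q\ell,\ell]$.

At $\mu=0$, a solution that starts on $\gamma_0$ can be extended backward along $\gamma_0$ to a point of $Q(\ell)$ with $z=0$, for every small $\ell$. By (5.5) it stays on $\gamma_0$. So $\gamma_0$ is unique in forward time. Consequently, for each $\ell\le\ell_0$, solutions starting close enough to $\gamma_0$ with $\mu$ small enough remain close to $\gamma_0$ until they pass through $Q(\ell)$.

A solution from $Q(\ell_0)$ visits the sets $Q(\ell_k)$ in turn, where

$$
\ell_{k+1}=\max\big(q\ell_k,\sqrt{|\mu|/\delta}\big).
$$

For $\mu=0$ we have $\ell_k\to0$. Since $\ell_0$ may be replaced by any smaller value, (5.5) gives asymptotic stability.

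For $\mu>0$ the sequence $\ell_k$ is eventually constant, and then $z_{k+1}=Mz_k+O(\mu^{7/6})$. Thus $\limsup|z_k|=O(\mu^{7/6})$, and (5.5) gives the upper bound.

Finally apply Theorem 6.1(1) with $\sigma=1$. The closed set $\Gamma_1$ does not contain $(0,0)$, so $\max(J_k,J_{k+1})$ is bounded below by a positive constant for all large $k$. Hence $|V|\ge c\mu^{7/6}$ at arbitrarily large times. Since $V$ is Lipschitz and vanishes on $\gamma_\mu$, this gives the lower bound. ∎

## 8. Application to a preloaded impact oscillator

Consider the block and prestressed damper of [1, §7], with the spring now pressing the block against the damper:

$$
\ddot x_1+b_0\dot x_1+k(x_1-x_e)=\mathcal A\cos t+\begin{cases}0,&x_1<0,\\-k_D(x_1+d),&x_1>0.\end{cases}\tag{8.1}
$$

We assume $k,x_e>0$, $b_0\ge0$ and $k_Dd>2kx_e$. With $x_2=\dot x_1$, $x_3=t \bmod 2\pi$ and $H=x_1$, this is a refracting system with $n=3$.

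The circle $\mathcal T=\{x_1=x_2=0\}$ is a cycle of $f^T$. It represents the block resting against the damper. On it,

$$
A^L=kx_e+\mathcal A\cos x_3,\qquad A^R=A^L-k_Dd .
$$

So (A1)–(A3) hold at $\mathcal A=kx_e$, where the contact force first drops to zero, and $\mu$ is a positive multiple of $\mathcal A-kx_e$. On $\mathcal T$ we have $a+b=k_Dd$ and $\mathcal L_gA^L=\mathcal L_gA^R=b_0k_Dd$, before the normalisation (3.1), which does not affect $\lambda$. Thus

$$
\kappa=-b_0,\qquad \lambda=\mathrm e^{-2\pi b_0}.
$$

By Theorem 3.1, for every value of the damping, (8.1) is chaotic for all $\mathcal A$ slightly above $kx_e$. The number of its $2\pi$-periodic solutions is at least of order $(\mathcal A-kx_e)^{-7/6}$.

Theorem 3.2 identifies a critical damping $b_*=\frac1{2\pi}\ln\Theta>0.28$, which is independent of the other parameters.

- If $b_0>b_*$, all motions near the rest state settle to a rattle whose largest velocities are of order $(\mathcal A-kx_e)^{7/6}$.
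- If $b_0<b_*$, chaotic rattling solutions already exist for $\mathcal A$ slightly below $kx_e$. At $\mathcal A=kx_e$ there are infinitely many $2\pi$-periodic solutions, and the topological entropy is infinite.

## 9. Discussion

Inside the invisible-invisible region, the vector field $f^T$ gives a faithful average of the spiralling motion [1]. Our results show how this description fails at the edge. The phase that averaging discards returns as an effectively free variable, and one sliding cycle is replaced by a number of periodic orbits that is unbounded as $\mu\to0$. The exponent $7/6$, the relation $\Gamma_\sigma$ and the constant $\Theta$ are the same in every dimension.

The chaos established here is topological. We have not shown that typical orbits have a positive Lyapunov exponent, and the attractor of Theorem 3.2 may contain stable periodic orbits. It is natural to conjecture that, for typical initial points, the amplitudes converge in distribution to a Markov chain supported on the scattering relation. A proof would require derivative estimates for the spiralling motion. The borderline case $\lambda=1/\Theta$ and the exact value of $\Theta$ also remain open.

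## Appendix A. Calculations for the impact problem

**Existence and uniqueness.** Uniqueness for analytic forces is known in general [17]; we include the short argument for (4.1). The energy condition makes $|Y'|$ continuous, with rate of change at most $|p|$. From a non-zero state, the only continuation is a free flight, preceded by a reflection if $Y=0$.

Suppose the state is zero at $\tau_0$. If $p>0$ just after $\tau_0$, then $Y''\ge p$ forces a free flight. Otherwise $p<0$ just after $\tau_0$, with a zero of some order $k\ge0$ at $\tau_0$. The bound on $|Y'|$ gives $E=O((\tau-\tau_0)^{2k+2})$, whereas

$$
E'=-p'Y\le\Big|\frac{p'}p\Big|E\le\frac{k+1}{\tau-\tau_0}\,E .
$$

So $E/(\tau-\tau_0)^{k+1}$ is non-increasing and tends to zero at $\tau_0$. Hence $Y\equiv0$ just after $\tau_0$, and this is indeed a solution. Backward time is treated in the same way.

On bounded intervals $Y'$ is bounded and $Y'-\int p$ is monotone. So the state has a limit at any finite endpoint, and solutions are global. The same bounds and Helly's theorem show that solutions with converging data have a subsequence converging to a solution. With uniqueness, this gives continuous dependence.

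**The limits $I_\pm$.** Take $\tau$ large, and let $h=p'/(3p)$. We have $E'=-p'Y$ and $(YY')'=2E+3pY$, including across impacts. So the function $W=|p|^{-2/3}(E+hYY')$ satisfies

$$
W'=|p|^{-2/3}(h'-2h^2)YY'.\tag{A.1}
$$

Let $\epsilon=|Z|^{1/3}\tau^{-7/3}$ and $c_0=\frac12(\frac32)^{2/3}$. Since $|YY'|\le|Z|$, for small $\epsilon$ we have

$$
W=c_0|Z|^{2/3}(1+O(\epsilon)),\qquad W'=O(\epsilon/\tau)\,W.\tag{A.2}
$$

The inequality $E'\le(p'/p)E$ gives $E=O(\tau^2)$, and so $\epsilon=O(\tau^{-2})$, locally uniformly in the solution and $\sigma$. Thus $W$ converges locally uniformly, and $I_+$ exists and is continuous.

While $|Z|\le2K$ we have $\epsilon=O(\tau^{-7/3})$, with a constant depending only on $K$. Integrating (A.2) forward or backward shows that $|Z|\le2K$ persists on $[S_0,\infty)$ if $S_0$ is large, and yields (4.2). This completes the proof of Lemma 4.1.

**The bound $\Theta>6$.** Let $\sigma=0$ and $\tau>0$, and put

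$$
\tilde W=W+\tfrac79\tau^{-10/3}Y^2=\tau^{-4/3}\Big[\tfrac12\Big(Y'+\frac{2Y}{3\tau}\Big)^2+\frac{5Y^2}{9\tau^2}+\tau^2Y\Big].
$$

Then $\tilde W\to c_0I_+^{2/3}$ as $\tau\to\infty$, and $Y\le\tau^{-2/3}\tilde W$. By (A.1), $\tilde W'=-\frac{70}{27}\tau^{-13/3}Y^2$. Therefore

$$
0\le(1/\tilde W)'\le\tfrac{70}{27}\tau^{-17/3}.\tag{A.3}
$$

Consider the solution equal to $\frac1{96}(3+5\tau-8\tau^4)$ on $[-\frac12,1]$. It has impacts at $\tau=1$ and $\tau=-\frac12$, with speeds $\frac9{32}$ and $\frac3{32}$ respectively. Since $\tilde W(1)=\frac{81}{2048}$, integrating (A.3) gives

$$
c_0I_+^{2/3}\ge\Big(\frac{2048}{81}+\frac59\Big)^{-1}=\frac{81}{2093}.
$$

For the reversed solution, $\tilde W$ is non-increasing from $\tau=\frac12$, so $c_0I_-^{2/3}\le\frac9{2048}2^{4/3}$. Thus $(I_+/I_-)^{2/3}>3.4>6^{2/3}$.

## Appendix B. Proof of Lemma 5.1

Let $r=\min(t,T-t)\ge S\ell$ and $\epsilon=\ell^2/r^2\le S^{-2}$. For large $S$, (3.1) gives

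$$
a\asymp r^2,\qquad \dot a=O(r),\qquad b\asymp1,\qquad \beta\asymp r^{-2}.
$$

Since $\psi=t+O(\ell^2)$, we may evaluate $a$ and $b$ at $t$ instead of $\psi$. This changes $I$ by a factor $1+O(\epsilon)$.

Let $B^L$ and $B^R$ be the values of $\mathcal L^3_{f^L}H$ and $\mathcal L^3_{f^R}H$ at $\gamma_\mu(t)$. By the formula for $f^T$,

$$
B^L=\dot a-\frac a{a+b}\mathcal L_gA^L=O(r),\qquad B^R=-\dot b+\frac b{a+b}\mathcal L_gA^R .
$$

With $\Lambda=B^L/a^2-B^R/b^2$, as in [1], substitution gives

$$
(2\Lambda+\dot\beta)/\beta=\kappa.\tag{B.1}
$$

We work on an interval where $0<I\le K_1\ell^7$, with $K_1=2K\exp\int_0^T|\kappa|$. Here $\rho=O(\ell^{7/3}r^{2/3})$. This implies $\rho=O(\ell^2r)$ and $|H|+|V|=O(\ell^{7/3})$.

Let $y=H(x(t))$. Up to errors $O(\ell^2)$, the pair $(\ddot y,\dddot y)$ equals $(a,B^L)$ for $y<0$ and $(-b,B^R)$ for $y>0$. Differentiating $\rho^2$ gives

$$
\dot\rho=O(\ell^2+\rho/r)=O(\ell^2).
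$$

Between zeros of $y$, $\dot V$ has a fixed sign and modulus at least $cr^2$, while $|V|\le\rho$. So an interval free of zeros has length $O(\rho/r^2)=O(\epsilon r)$. On such an interval, $\rho$, $a$ and $b$ change by factors $1+O(\epsilon)$.

Consider a complete excursion into $y<0$, with duration $\Delta_L$, initial speed $\nu$ and final speed $\nu'$. The mean value theorem, and the error formula of the trapezium rule applied to $\int V\,dt=0$, give

$$
\nu+\nu'=\Delta_L\,\ddot y(s_1),\qquad \nu'-\nu=\tfrac16\Delta_L^2\,\dddot y(s_2),
$$

for some intermediate times $s_1$ and $s_2$. Evaluating coefficients at the start of the excursion, we have $\dddot y(s_2)=B^L+O(\epsilon r)$. Therefore

$$
\Delta_L=\frac{2\nu}a(1+O(\epsilon)),\qquad \ln\frac{\nu'}\nu=\frac{2\nu B^L}{3a^2}+O\Big(\frac{\Delta_L\epsilon}r\Big).
$$

For an excursion into $y>0$, the same formulas hold with $b$ and $-B^R$ in place of $a$ and $B^L$.

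So a revolution lasts a time $\Delta=\beta\nu(1+O(\epsilon))$. During it, $\ln\nu^3$ changes by $\Delta(2\Lambda/\beta+O(\epsilon/r))$, and $\ln\beta$ changes by $\Delta(\dot\beta/\beta+O(\epsilon/r))$. By (B.1), the change in $\ln I$ over the revolution is

$$
\int\big(\kappa+O(\ell^2r^{-3})\big)\,dt .
$$

The integral of $\ell^2r^{-3}$ over $r\ge S\ell$ is $O(S^{-2})$. The incomplete revolutions at the two ends also contribute $O(S^{-2})$. This proves (5.2) on the interval considered.

In particular, if $0<I\le K\ell^7$ at one time, then $I$ can approach neither $0$ nor $K_1\ell^7$. So the estimate extends to all of $[t_1,t_2]$. By continuity, if $I$ vanishes at one time it vanishes throughout. Finally, over each revolution $\int dt/(\beta\rho)=1+O(\epsilon)$, and $\beta\rho=(3I)^{1/3}\beta^{2/3}$. Summing over the revolutions gives (5.3). ∎

## Appendix C. Proof of Lemma 5.2

Start the solution at $t=-S\ell$. For $\tau\in[-S,S+1]$ let $Y_\ell(\tau)=-H(x(\ell\tau))/\ell^4$, so that $Y_\ell'=-V/\ell^3$.

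While $|H|+|V|\le\ell^{7/3}$, (5.1) gives $x(t)-\gamma_\mu(t)=o(\ell^2)$. Hence $\psi/\ell-\tau\to0$, and by (3.1) the functions $p_\ell=-A^L(x)/\ell^2$ converge uniformly to $p$.

By Lemma 2.1, $Y_\ell''=p_\ell+n_\ell$ with $n_\ell\ge0$. The term $n_\ell$ vanishes where $Y_\ell>0$, and equals $(A^L-A^R)/\ell^2$ where $Y_\ell<0$. Put

$$
U_\ell=\ell^{-2}(A^L-A^R)\,Y_\ell^-,\qquad \mathcal E_\ell=\tfrac12Y_\ell'^2+U_\ell .
$$

The factor $A^L-A^R$ is bounded away from zero and is Lipschitz in $t$. So

$$
\mathcal E_\ell'=p_\ell Y_\ell'+O(\ell)U_\ell.\tag{C.1}
$$

Initially $Y_\ell$ and $\mathcal E_\ell$ are bounded, because $\zeta$ is. By (C.1) they remain bounded. Thus $|H|+|V|=O(\ell^3)$, and the calculation is valid on the whole interval. Moreover $Y_\ell^-=O(\ell^2)$ and $\int n_\ell=O(1)$, so

$$
\int U_\ell\le\sup Y_\ell^-\int n_\ell\to0 .
$$

By the theorems of Arzelà–Ascoli and Helly, along a subsequence $Y_\ell\to Y\ge0$ and $\mathcal E_\ell\to\mathcal E$ uniformly. Also $Y_\ell'\to Y'$ boundedly almost everywhere, and locally uniformly where $Y>0$. In the limit, $Y''-p$ is a non-negative measure supported on $\{Y=0\}$, $\mathcal E=\frac12Y'^2$ almost everywhere, and $\mathcal E'=pY'$. So $Y$ solves (4.1).

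We now compare coordinates at the sections $\psi=\pm S\ell$. There

$$
\rho^2/\ell^6=2\mathcal E_\ell-2pY_\ell^++o(1)\to2E,\qquad \ell^2\beta\to2/|p|,\qquad b/(a+b)\to1 .
$$

So $|\zeta|\to|Z|$. If $Y>0$ at the section, then $Y_\ell'\to Y'$ and the angles converge. If $Y=0$ and $E>0$, then either $H\ge0$, or $H<0$ with $|V|/\rho\to1$. In both cases $\theta\to0$ modulo $1$, which is the angle of $Z$.

Thus $\zeta\to Z$ at both sections. The first section gives $Z(-S)=\zeta_0$, which identifies $Y$ uniquely, so the whole sequence converges. The second gives $\zeta^+\to Z(S)$.

Finally, suppose $I_\pm>0$ and that the solutions meet $\mathcal T$ at times $\tau_\ell\to\tau_0$. Then the state of $Y$ is zero at $\tau_0$. If $p(\tau_0)\le0$, then $p<0$ on one of the two open half-lines ending at $\tau_0$. By uniqueness $Y$ would vanish on that half-line, contradicting $I_\pm>0$. So $p(\tau_0)>0$, and hence $A^L<0$ at the meeting points for small $\ell$. ∎
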